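\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ovl}{\overline}
\newcommand{\vp}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\rcp}{A\rtimes_{\alpha,r}G}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE EXACTNESS AND THE GALOIS CORRESPONDENCE FOR REDUCED CROSSED PRODUCTS OF C$^*$-ALGEBRAS BY DISCRETE GROUPS\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
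\end{center}
\bigskip

\begin{abstract}
Let a discrete group $G$ act on a C$^*$-algebra $A$. We ask when every C$^*$-algebra between $A$ and $\rcp$ is the crossed product by a partial subaction. For exact $G$ and arbitrary $A$, this happens precisely when the action is pointwise residually properly outer, or $G$ has order two, or $G$ is cyclic of order four and an explicit sign condition holds. Every nonexact group has a free action for which the correspondence fails. For arbitrary $G$ we find one more necessary condition, a form of exactness for noninvariant ideals, and show that it completes the characterization when $A$ is type I or has Hausdorff primitive ideal space. The results extend to twisted crossed products.
\end{abstract}

\noindent AMS Classification: 46L55, 46L40

\section{Introduction}\label{intro}

An action $\alpha$ of a discrete group $G$ on a C$^*$-algebra $A$ produces an inclusion $A\subseteq \rcp$, and the aim of Galois theory in this setting is to list the intermediate C$^*$-algebras in dynamical terms. The evident ones are the crossed products by subgroups. When $A$ has ideals there are more, because a group element can be allowed to act on an ideal only, and this leads to the crossed products by \emph{partial subactions} (Definition \ref{defpartial}). We say that the \emph{Galois correspondence} holds when there are no others. For simple $A$ the partial subactions are just the subgroups.

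The model for such results is the theorem of Izumi, Longo and Popa \cite{ILP} on factors. For outer actions on unital simple C$^*$-algebras, Cameron and Smith \cite{CS} proved the correspondence for all discrete groups, after work of Landstad, Olesen and Pedersen \cite{LOP} on abelian groups and of Izumi \cite{Iz} on finite groups. Kwa\'sniewski and Meyer \cite{KM2} have recently extended this to Fell bundles over nonunital simple algebras. For nonsimple algebras the results have depended on approximating an element by weighted sums of its Fourier terms. Brown, Exel, Fuller, Pitts and Reznikoff \cite{BEFPR} treated free actions on compact spaces by groups with the approximation property (AP), and \cite{AAK} treats principal groupoids with a Fej\'er property. The strongest result is due to Kennedy and Ursu \cite{KU}, who posed the problem of finding necessary and sufficient conditions. For unital $A$ and $G$ with the AP, they proved the correspondence when $|G|\leq 2$ or the action is pointwise residually properly outer, a condition that we shorten to \emph{free}. They also showed that it fails if a certain stabilizer has at least three elements. This left open the groups without the AP, and the actions with stabilizers of order two, for which they found that the correspondence can hold without freeness.

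Our main result, Theorem \ref{maingalois}, addresses both points and needs neither a unit nor separability. For every exact group and every C$^*$-algebra, the correspondence holds if and only if the action is free, or $|G|=2$, or $G=\mathbb Z/4\mathbb Z$ and the sign condition of Definition \ref{deffree} is satisfied. Groups with the AP are exact \cite[Chapter 12]{BO}, and so are all linear groups \cite{GHW}, while $SL_3(\mathbb Z)$ does not have the AP \cite{LS}. The class of groups cannot be enlarged, since the correspondence holds for all free actions of $G$ only when $G$ is exact (Corollary \ref{exactgroups}). For an individual action of an arbitrary group, we show that there is a further necessary condition, which we call \emph{hereditary exactness}. It is automatic for simple algebras, so the theorem of Cameron and Smith is included. We prove that it completes the characterization for a class of algebras containing all type I algebras, all algebras with Hausdorff primitive ideal space, and all algebras with finitely many ideals. We have not been able to decide whether it does so for every $A$ when $G$ is not exact (Remark \ref{open}).

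The problem has two independent halves: whether an intermediate algebra contains the Fourier terms of its elements, and whether those terms generate it. The first half is settled in complete generality in Proposition \ref{graded}. The case of free actions and the case of large stabilizers are due to Kennedy and Ursu for unital $A$, and we include short proofs that allow nonunital algebras. The new part is the analysis of order two. For the second half we do not try to sum Fourier series. We project onto a partial subaction inside the bidual of the crossed product, so that the issue becomes the equality of two C$^*$-norms there. For exact groups this equality is known from work of Matsumura \cite{Mat} and of Buss, Echterhoff and Willett \cite{BEW}. For other groups we derive it from hereditary exactness by an argument in the spirit of Lusin's theorem. That a failure of exactness prevents the recovery of elements from their supports was observed for groupoids by Fuller and Karmakar \cite{FK}.

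Section \ref{prelim} contains the definitions and the lemmas for both halves. These are assembled in Section \ref{main}, which ends with consequences and examples. Section \ref{tcp} transfers the results to twisted crossed products.

\section{Preliminary lemmas}\label{prelim}

Throughout, a discrete group $G$ acts by $\alpha$ on a nonzero C$^*$-algebra $A$, and $B=\rcp$. Ideals are closed and two sided. The unitary multipliers of $B$ that implement the action are denoted $\lambda_g$, and $E:B\to A$ is the faithful conditional expectation. An element $x\in B$ is determined by its Fourier coefficients $x_g=E(x\lambda_g^*)$, and
\begin{equation}\label{parseval}
E(x^*x)=\sum_{g\in G}\alpha_g^{-1}(x_g^*x_g),
\end{equation}
with convergence in norm. The \emph{support} of $x$ is $\{g:x_g\neq0\}$. We write $A[G]$ for the finitely supported elements, and use the same notation with other coefficient algebras. Automorphisms induced by $\alpha_g$ on quotients, biduals and injective envelopes are again called $\alpha_g$.

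\begin{defn}\label{defpartial}
A \emph{partial subaction} is a family $\I=(I_g)_{g\in G}$ of ideals of $A$ such that
\begin{equation}\label{partial.1}
I_e=A,\qquad \alpha_g(I_{g^{-1}})=I_g,\qquad I_g\cap\alpha_g(I_h)\subseteq I_{gh},\qquad g,h\in G.
\end{equation}
We put
\[
X_\I=\ovl{\mathrm{span}}\{I_g\lambda_g:g\in G\},\qquad Y_\I=\{x\in B:x_g\in I_g\text{ for all }g\in G\}.
\]
The C$^*$-algebra $X_\I$ is the reduced crossed product by $\I$ (see \cite[Section 2.1]{KU}), and it determines $\I$. The \emph{Galois correspondence} holds if every intermediate C$^*$-algebra $A\subseteq D\subseteq B$ has the form $X_\I$. We call $D$ \emph{graded} if $x_g\lambda_g\in D$ for all $x\in D$ and $g\in G$.
\end{defn}

Each $X_\I$ is graded. Conversely, if $D$ is graded, then the ideals $I_g=\{a\in A:a\lambda_g\in D\}$ satisfy \eqref{partial.1} and
\begin{equation}\label{sandwich}
X_\I\subseteq D\subseteq Y_\I.
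\end{equation}
Lemmas \ref{kish}--\ref{four} concern gradedness, and the remaining ones are directed at the equality $X_\I=Y_\I$.

An automorphism $\theta$ of a C$^*$-algebra $C$ is \emph{properly outer} if
\begin{equation}\label{po}
\inf\{\|hc\,\theta(h)\|:h\in H,\ h\geq0,\ \|h\|=1\}=0
\end{equation}
for every $c\in C$ and every nonzero hereditary C$^*$-subalgebra $H\subseteq C$. For simple $C$ this is equivalent to not being implemented by a unitary multiplier (\cite{Ki1}, see \cite[Section 2]{KM2}). We will use the following facts about the injective envelope $M$ of $C$, a unital injective C$^*$-algebra containing $C$.
\begin{itemize}
\item[(I1)] The only complete contraction on $M$ that fixes $C$ pointwise is the identity, and automorphisms of $C$ extend uniquely to $M$ (\cite{H1}, and \cite[Section 4.2]{BL} for nonunital $C$).
\item[(I2)] If $C$ is prime, then $C'\cap M=\mathbb C1$ \cite{H1,H2}.
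\item[(I3)] If $C$ is prime, then $\theta$ fails to be properly outer if and only if its extension to $M$ is inner (\cite[Theorem 2.1]{Ki2} and \cite[Section 7]{H3}, see \cite[Section 2.3]{KU}).
\end{itemize}
Whenever a primitive ideal $P$ of $A$ is under discussion, $C$ denotes the prime algebra $A/P$, $M$ is its injective envelope, and $\bar a\in C$ is the image of $a\in A$.

\begin{defn}\label{deffree}
For a primitive ideal $P$, let $G_P=\{g:\alpha_g(P)=P\}$, and let $N_P$ be the normal subgroup of $G_P$ consisting of those $g$ for which $\alpha_g$ is inner on $M$. The action is \emph{free} if $N_P=\{e\}$ for every $P$. It is \emph{exceptional} if $G$ is cyclic of order four, with generator $g$, and every $P$ with $N_P\neq\{e\}$ satisfies
\begin{equation}\label{sign}
G_P=G\qquad\text{and}\qquad \alpha_g(u)=-u,
\end{equation}
where $u\in M$ is a unitary implementing $\alpha_{g^2}$. By (I2), $u$ is unique up to a scalar.
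\end{defn}

For abelian $A$ this is freeness of the action on the spectrum, and for simple $A$ it is outerness. The first lemma shows that, for a free action, each $\alpha_g$ with $g\neq e$ satisfies \eqref{po} on every quotient of $A$ by an $\alpha_g$-invariant ideal. Thus freeness agrees with the pointwise residual proper outerness of \cite{KU}.

\begin{lem}\label{kish}
Let $P$ be a primitive ideal, let $H\subseteq A$ be a hereditary C$^*$-subalgebra not contained in $P$, let $F\subseteq G\setminus N_P$ be finite, and let $c_g\in A$ for $g\in F$. Given $\vp>0$, there is a positive $h\in H$ with $\|h\|=\|\bar h\|=1$ and $\|hc_g\alpha_g(h)\|<\vp$ for $g\in F$.
\end{lem}

\begin{proof}
Suppose first that $F=\{g\}$, and write $c=c_g$. We claim that there is a positive $h\in H$ with $\|h\|=\|\bar h\|=1$ and
\begin{equation}\label{kish.1}
\dist(hc\,\alpha_g(h),\,P+\alpha_g(P))<\vp.
\end{equation}
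If $g\in G_P$, apply (I3) and \eqref{po} to the image of $H$ in $C$, and lift. Otherwise one of the ideals $Q=\alpha_g^{\pm1}(P)$ is not contained in $P$. Since $P$ is prime, neither is $H\cap Q$, and we choose $h$ in this algebra. Then $h\in\alpha_g(P)$ or $\alpha_g(h)\in P$, so the distance in \eqref{kish.1} is 0.

Let $(e_\mu)$ be a quasicentral approximate unit for $P$ and put $h_\mu=h^{1/2}(1-e_\mu)h^{1/2}\in H$, a positive contraction with image $\bar h$. By quasicentrality and \eqref{kish.1},
\[
\limsup_\mu\|h_\mu c\,\alpha_g(h_\mu)\|=\limsup_\mu\|(1-e_\mu)hc\,\alpha_g(h)(1-\alpha_g(e_\mu))\|<\vp,
\]
which settles this case.

Now suppose that $h$ works for a finite set $F$. For small $\eta>0$, the element $h'=\min(1,h/(1-\eta))$ satisfies the same inequalities. The hereditary subalgebra $H'\subseteq H$ generated by $(h-(1-\eta))_+$ is not contained in $P$, and $kh'=k$ for $k\in H'$. Hence every positive contraction in $H'$ satisfies the inequalities for $F$. Applying the first case to $H'$ adds one more group element, and the result follows by induction.
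\end{proof}

The next lemma is a version of the key step in \cite{KU}, which uses a separation theorem of Magajna \cite{Mag}.

\begin{lem}\label{extract}
Let $V\subseteq B$ be a norm closed $A$-bimodule, and suppose that $x\in V$ and $s\in G$ satisfy $x_s\lambda_s\notin V$. Then there exist a primitive ideal $P$ and $\delta>0$ with the following properties:
\begin{itemize}
\item[(i)] $x_s\notin P$, and $\dist(b\lambda_s,V)\geq\delta\|\bar b\|$ for all $b\in A$.
\item[(ii)] $N_P\neq\{e\}$. If $x\in A[G]$, then $gs^{-1}\in N_P$ for some $g\neq s$ in the support of $x$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $V$ and $x$ by $V\lambda_s^*$ and $x\lambda_s^*$, we may take $s=e$. By the Hahn-Banach theorem there are a nondegenerate representation $\pi$ of $B$ and vectors $\xi,\eta$ such that $\langle\pi(\cdot)\xi,\eta\rangle$ vanishes on $V$ but not on $x_e$. Let $p,q\in\pi(A)'$ be the projections onto $\ovl{\pi(A)\xi}$ and $\ovl{\pi(A)\eta}$. Then $q\pi(V)p=0$ and $qp\pi(x_e)\neq0$. Choose $\delta>0$ so that the spectral projection $p_0\in\pi(A)'$ of $|qp|$ for $[\delta,1]$ satisfies $p_0\pi(x_e)\neq0$. For $b\in A$,
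\[
\dist(b,V)\geq\|qp\pi(b)\|\geq\delta\|p_0\pi(b)\|.
\]
Any primitive ideal that contains the kernel of the representation $b\mapsto p_0\pi(b)$ and omits $x_e$ now satisfies (i).

Put $x'=x_e^*x/\|\bar x_e\|^2\in V$ and $a=x'_e$, so that $a\geq0$ and $\|\bar a\|=1$. The hereditary subalgebra $H$ generated by $(a-1/2)_+$ is not contained in $P$, and $hah\geq h^2/2$ for positive $h\in H$. Choose $y\in A[G]$ with $y_e=a$ and $\|x'-y\|<\delta/4$, taking $y=x'$ if $x\in A[G]$. If (ii) fails, then the support of $y$ meets $N_P$ only in $e$. Lemma \ref{kish} then gives a positive $h\in H$ with $\|h\|=\|\bar h\|=1$ and $\|h(y-a)h\|<\delta/4$. Thus
\[
\delta/2\leq\delta\|\bar h\bar a\bar h\|\leq\dist(hah,V)\leq\|hah-hx'h\|<\delta/2,
\]
a contradiction.
\end{proof}

We turn to the construction of algebras that are not graded. If $\Lambda$ is a subgroup of $G_P$, then the quotient map $A\rtimes_{\alpha,r}\Lambda\to C\rtimes_{\alpha,r}\Lambda$ respects Fourier terms. The preimage of an ungraded intermediate algebra for $C\subseteq C\rtimes_{\alpha,r}\Lambda$ is therefore an ungraded intermediate algebra for $A\subseteq B$. The following is essentially a case of \cite[Theorem B]{KU}.

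\begin{lem}\label{three}
If some $N_P$ contains an element $g$ with $g^2\neq e$, then there is an ungraded intermediate algebra.
\end{lem}

\begin{proof}
Let $\Lambda=\langle g\rangle$ and let $u\in M$ be a unitary implementing $\alpha_g$. If $g$ has finite order $n$, we may assume by (I2) that $u^n=1$. Choose $\omega\in\mathbb T$ with the same order as $g$. For $j=0,1,2$, define $*$-homomorphisms $\sigma_j:C\rtimes_{\alpha,r}\Lambda\to M$ by $\sigma_j(c\lambda_g^k)=\omega^{jk}cu^k$.

Suppose that $\sigma_0\oplus\sigma_1$ is injective. By injectivity of $M$, there is a completely positive contraction $\Theta:M\oplus M\to M$ with $\Theta\circ(\sigma_0\oplus\sigma_1)=\sigma_2$. By (I1), $\Theta(m,m)=m$, so $\Theta$ is an $M$-bimodule map. By (I2), $\Theta(m,m')=\kappa m+(1-\kappa)m'$ for some $\kappa\in[0,1]$. Evaluating on the image of $c\lambda_g$ gives $\omega^2=\kappa+(1-\kappa)\omega$, which is impossible because $1,\omega,\omega^2$ are distinct points of the circle.

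Hence there is a nonzero $x$ with $\sigma_0(x)=\sigma_1(x)=0$. It lies in the intermediate algebra $D=\{y:\sigma_0(y)=\sigma_1(y)\}$. Since $D\cap C\lambda_g^k=0$ when $g^k\neq e$, gradedness of $D$ would force $x\in C$, and then $x=\sigma_0(x)=0$.
\end{proof}

Now let $r\in N_P$ have order two. By (I2), we may choose the unitary $u\in M$ implementing $\alpha_r$ so that $u^2=1$. If $g\in G_P$ commutes with $r$, then $\alpha_g(u)$ also implements $\alpha_r$, and so $\alpha_g(u)=\pm u$.

\begin{lem}\label{ideal}
The set $L=\{c\in C:cu\in C\}$ is a nonzero ideal of $C$ with $Lu=L$. It is invariant under each $g\in G_P$ that commutes with $r$.
\end{lem}

\begin{proof}
The identities $cc'u=cu\alpha_r(c')$, $u^2=1$ and $\alpha_g(u)=\pm u$ give everything except $L\neq0$. If $L=0$, then the $*$-homomorphism $a+b\lambda_r\mapsto a+bu$ is injective on $C\rtimes_\alpha\langle r\rangle$. The conditional expectation onto $C$ then extends to a complete contraction $\Theta$ on $M$ with $\Theta(a+bu)=a$ for $a,b\in C$. This contradicts (I1).
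\end{proof}

\begin{lem}\label{two}
Let $r\in N_P$ have order two and let $g\in G\setminus\{e,r\}$. There is an ungraded intermediate algebra in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha_g^{-1}(P)\not\subseteq P$;
\item[(b)] $g\in G_P$, $gr=rg$ and $\alpha_g(u)=u$;
\item[(c)] $g\in G_P$, $gr=rg$, $\alpha_g(u)=-u$ and $g^2=e$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) and (b), define a completely positive contraction $\Phi:B\to M$ by $\Phi(x)=\bar x_e+\bar x_ru$. This is the conditional expectation onto $A\rtimes_\alpha\langle r\rangle$ followed by a $*$-homomorphism, so its multiplicative domain
\[
D=\{x\in B:\Phi(x^*x)=\Phi(x)^*\Phi(x),\ \Phi(xx^*)=\Phi(x)\Phi(x)^*\}
\]
is an intermediate C$^*$-algebra. Choose $b,b'\in A$ with $0\neq\bar b\in L$ and $\bar b'=\bar bu$. In case (a) we can take $b,b'\in\alpha_g^{-1}(P)$, because the product of $L$ with the image of this ideal is nonzero and is preserved by right multiplication by $u$. Put $v=b-b'\lambda_r$ and $x=\lambda_gv$. Then $\Phi(v)=0$, so $\Phi(x^*x)=\Phi(v^*v)=0$, and also $\Phi(x)=0$.

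In case (a), $x=\alpha_g(b)\lambda_g-\alpha_g(b')\lambda_{gr}$ has its coefficients in $P$, so $\Phi(xx^*)=0$. In case (b), $v'=\lambda_gv\lambda_g^*$ lies in $A\rtimes_\alpha\langle r\rangle$ and
\[
\Phi(v')=\alpha_g(\bar b)-\alpha_g(\bar bu)u=0,
\]
so again $\Phi(xx^*)=\Phi(v'v'^*)=0$. Thus $x\in D$ in both cases. Its Fourier term $\lambda_gb$ is not in $D$, since $\Phi(\lambda_gb)=0$ while $\Phi(b^*b)\neq0$.

For (c), let $\Lambda=\{e,r,g,rg\}$ and work in $M\rtimes_\alpha\Lambda$. The self-adjoint unitary $u\lambda_r$ commutes with $M$ and anticommutes with $\lambda_g$. Consequently $v=2^{-1/2}(1+iu\lambda_r)\lambda_g$ is a unitary that implements $\alpha_g$ and satisfies $v^2=1$. By Lemma \ref{ideal}, $C+Lv$ is a C$^*$-subalgebra of $C\rtimes_\alpha\Lambda$. It has elements with nonzero $g$-coefficient, but it meets $C\lambda_g$ only in 0, so it is not graded.
\end{proof}

The one configuration that escapes Lemma \ref{two} behaves differently.

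\begin{lem}\label{four}
Let $G=\langle g\rangle$ have order four, and suppose that $g^2\in N_P$ and that \eqref{sign} holds. If a C$^*$-algebra $C\subseteq D\subseteq C\rtimes_\alpha G$ contains an element $a\lambda_g+b\lambda_{g^3}$ with $a\neq0$, then $D\cap C\lambda_g\neq0$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_g$ and $\theta=\alpha_g$, and take $u$ and $L$ as above for $r=g^2$. The complementary projections $q_\pm=(1\pm u\lambda^2)/2$ in $M\rtimes_\alpha G$ commute with $M$ and satisfy
\begin{equation}\label{four.1}
\lambda q_\pm=q_\mp\lambda,\qquad q_\pm\lambda^2=\pm uq_\pm.
\end{equation}
Since $C$ is prime, we may multiply the given element on the left by an element of $L$ and assume that $a,b\in L$, with $a\neq0$. It then has the form $y=(a_+q_++a_-q_-)\lambda$, where $a_\pm=a\pm bu\in L$ are not both 0. For $c\in C$, \eqref{four.1} shows that $D$ contains
\begin{align}
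y\theta^{-1}(c)y^*&=a_+ca_+^*q_++a_-ca_-^*q_-,\label{four.2}\\
y\theta^{-1}(c)y&=a_+c\theta(a_-)uq_+-a_-c\theta(a_+)uq_-.\label{four.3}
\end{align}

We claim that the ideal $I=\{c\in C:c\lambda^2\in D\}$ is nonzero. If $m_+q_++m_-q_-\in D$ with $m_\pm\in M$, then subtracting its $e$-coefficient shows that $(m_+-m_-)u\in I$. So if $I=0$, then \eqref{four.2} and \eqref{four.3} give
\begin{equation}\label{four.4}
a_+ca_+^*=a_-ca_-^*,\qquad a_+c\theta(a_-)=-a_-c\theta(a_+),\qquad c\in C.
\end{equation}
In a faithful irreducible representation of $C$, the first identity extends to all bounded operators $c$. Taking $c$ of rank one shows that $a_\pm\neq0$ and that $a_-=ta_+$ for a nonzero scalar $t$. The second identity then gives $a_+C\theta(a_+)=0$, contradicting primeness. This proves the claim.

The ideal $I'=IL$ is nonzero and $I'u\subseteq I'$, so $I'q_\pm\subseteq D$. Consider the ideals $K_\pm=\{c\in L:cq_\pm\lambda\in D\}$. For $c\in I'$ we have $cq_\pm y=ca_\pm q_\pm\lambda$, so at least one of $K_\pm$ is nonzero. Since
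\[
(cq_\pm\lambda)^*=\mp\theta^{-1}(c^*)uq_\mp\lambda,
\]
both are nonzero. By primeness there is a nonzero $c\in K_+\cap K_-$, and then $c\lambda\in D$.
\end{proof}

We now come to the second half of the problem.

\begin{defn}\label{defexact}
The action is \emph{hereditarily exact} if, for every ideal $I$ of $A$, invariant or not,
\begin{equation}\label{hex}
\{x\in B:E(x^*x)\in I\}=\ovl{BI}.
\end{equation}
\end{defn}

The right hand side of \eqref{hex} is always contained in the left. It consists of those $x$ for which $\|x-xe_\mu\|\to0$ along an approximate unit $(e_\mu)$ of $I$. For invariant $I$, \eqref{hex} says that $I\rtimes_{\alpha,r}G$ is the kernel of $B\to(A/I)\rtimes_{\alpha,r}G$, which is the usual exactness of an action \cite{Si}. Every action on a simple algebra is hereditarily exact, because $E$ is faithful.

We regard $A^{**}$ and the $\lambda_g$ as lying in $B^{**}$, and norms of elements of $A^{**}[G]$ are taken there. A \emph{central projection} will mean one in the center of $A^{**}$. The central projection supporting an ideal $I$ is $p_I$, and
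\[
\A=\mathrm{span}\{ap_I:a\in A,\ I\text{ an ideal of }A\}
\]
is a $G$-invariant $*$-subalgebra of $A^{**}$. Represent $A^{**}$ faithfully and normally on $\Hil$, and let $\rho$ be the normal extension to $B^{**}$ of the regular representation of $B$ on $\Hil\otimes\ell^2(G)$. For $w$ in $B$ or in $A^{**}[G]$, the $(s,t)$ entry of $\rho(w)$ is $\alpha_s^{-1}(w_{st^{-1}})$. In particular $\|\rho(w)\|$ is the norm of $w$ in $A^{**}\rtimes_{\alpha,r}G$, and \eqref{parseval} gives
\begin{equation}\label{null}
\rho(xz)=0\iff E(x^*x)z=0
\end{equation}
for $x\in B$ and central projections $z$. Our objective is the equality
\begin{equation}\label{norms}
\|w\|=\|\rho(w)\|,\qquad w\in\A[G].
\end{equation}
For exact groups the next lemma is known \cite{Mat}, \cite[Theorem 3.5]{BEW}.

\begin{lem}\label{bidual}
If $G$ is exact, or if $B$ is locally reflexive, then \eqref{norms} holds.
\end{lem}

\begin{proof}
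Under either hypothesis, the canonical map
\[
\iota:B^{**}\odot C^*_r(G)\to(B\otimes_{\min}C^*_r(G))^{**}
\]
is contractive for the minimal norm. These are properties $C'$ for $C^*_r(G)$ and $C''$ for $B$, respectively \cite[Section 9.2]{BO}. Let $\ell_g$ be the generators of $C^*_r(G)$. By Fell's absorption principle, $\Delta(a\lambda_g)=a\lambda_g\otimes\ell_g$ defines an injective $*$-homomorphism $\Delta:B\to B\otimes_{\min}C^*_r(G)$, so $\Delta^{**}$ is isometric. For $w\in A^{**}[G]$,
\[
\|w\|=\|\Delta^{**}(w)\|=\Big\|\iota\Big(\sum_gw_g\lambda_g\otimes\ell_g\Big)\Big\|\leq\Big\|\sum_gw_g\lambda_g\otimes\ell_g\Big\|_{\min}=\|\rho(w)\|,
\]
where the last step is again the absorption principle. The reverse inequality is clear.
\end{proof}

Let $z_0$ be a $G$-invariant central projection, and note that it is central in $B^{**}$. Call $b\in A^{**}$ \emph{$z_0$-tame} if there is a net of central projections $z\leq z_0$, converging strongly to $z_0$, such that $bz\in Az$ for each of them. Taking products of projections, we see that one net will serve for finitely many elements, and that the $z_0$-tame elements form a $G$-invariant $*$-algebra.

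\begin{lem}\label{lusin}
Suppose that the action is hereditarily exact. If $w\in A^{**}[G]$ has $z_0$-tame coefficients, then $\|wz_0\|\leq\|\rho(w)\|$.
\end{lem}

\begin{proof}
Passing to $w^*w$ and scaling, it suffices to show that $\|wz_0\|\leq1$ when $w=w^*$ and $\|\rho(w)\|\leq1$. Let $F$ be a finite symmetric set containing $e$ and the support of $w$, and put $K=1+\sum_g\|w_g\|$. Fix a unit vector $\xi$ in the universal representation of $B$, with vector state $\omega$.

We first show that, for $n\geq1$ and $\eta>0$, there are a self-adjoint $y\in A[G]$ and a central projection $z\leq z_0$ with
\begin{equation}\label{lusin.1}
\|y\|\leq K,\qquad\omega(z_0-z)<\eta,\qquad y^kz=w^kz\quad(1\leq k\leq n).
\end{equation}
Take a central projection $z'\leq z_0$ and elements $a_g\in A$ with $a_gz'=w_gz'$ for $g\in F$. Since $a\mapsto az'$ is a $*$-homomorphism, we may assume that $\|a_g\|\leq\|w_g\|$. Put
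\[
y'=\sum_{g\in F}a_g\lambda_g,\qquad y=(y'+y'^*)/2,\qquad z^{(k)}=\prod_{g\in F^k}\alpha_g(z').
\]
Then $z'y'=z'w$ and $y'z^{(1)}=wz^{(1)}$, so $yz^{(1)}=wz^{(1)}$. For $g\in F$ we have $\alpha_g(z^{(k+1)})\leq z^{(k)}$, and hence $wz^{(k+1)}=z^{(k)}wz^{(k+1)}$. If $y^kz^{(k)}=w^kz^{(k)}$, it follows that
\[
y^{k+1}z^{(k+1)}=y^kz^{(k)}wz^{(k+1)}=w^kz^{(k)}wz^{(k+1)}=w^{k+1}z^{(k+1)}.
\]
As $z'\to z_0$ strongly, so does $z^{(n)}$. Thus \eqref{lusin.1} holds with $z=z^{(n)}$ for a suitable $z'$.

Now let $\vp>0$ and let $f(t)=\max(-1,\min(t,1))$. By the Weierstrass theorem, $f=\sum_{j\geq1}Q_j$ on $[-K,K]$, where the $Q_j$ are real polynomials without constant term whose supremum norms on $[-K,K]$ have sum at most $1+\vp$. Choose $y_j$ and $z_j$ as in \eqref{lusin.1} with $n\geq\max(1,\deg Q_j)$ and $\eta=2^{-j}\vp$, and put
\[
x=\sum_{j\geq1}Q_j(y_j)\in B,\qquad z=\bigwedge_{j\geq1}z_j.
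\]
Then $\|x\|\leq1+\vp$ and $\omega(z_0-z)<\vp$. Moreover, $xz=f(w)z$ and $y_1z=wz$ in $B^{**}$. Since $\rho(f(w))=f(\rho(w))=\rho(w)$, we obtain $\rho((x-y_1)z)=0$.

Let $I=\{a\in A:az=0\}$. By \eqref{null} and hereditary exactness, $x-y_1\in\ovl{BI}$, so $(x-y_1)z=0$ in $B^{**}$. Therefore $wz=xz$, and
\[
\|wz_0\xi\|\leq\|xz\xi\|+K\|(z_0-z)\xi\|\leq1+\vp+K\sqrt\vp.
\]
Since $\vp$ and $\xi$ were arbitrary, $\|wz_0\|\leq1$.
\end{proof}

We say that $A$ is \emph{almost Hausdorff} if every nonzero quotient of $A$ has a nonzero ideal whose primitive ideal space is Hausdorff. This holds if $\Prim(A)$ is Hausdorff, if $A$ has finitely many ideals, or if $A$ is type I. In the last case each nonzero quotient has a nonzero ideal of continuous trace \cite[Section 6.2]{Ped}.

\begin{lem}\label{hausdorff}
If $A$ is almost Hausdorff and the action is hereditarily exact, then \eqref{norms} holds.
\end{lem}

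\begin{proof}
Define invariant ideals $J_\gamma$ by transfinite induction, starting from $0$ and taking closures of unions at limit ordinals. Let $J_{\gamma+1}$ be the closed span of the family $\mathcal F_\gamma$ of ideals $J\supseteq J_\gamma$ for which $\Prim(J/J_\gamma)$ is Hausdorff. By hypothesis this series reaches $A$, so the invariant central projections $p_{J_{\gamma+1}}-p_{J_\gamma}$ sum to 1. It suffices to fix one of them, say $z_0$, and to prove that $\|wz_0\|\leq\|\rho(w)\|$ for $w\in\A[G]$.

Let $J\in\mathcal F_\gamma$, let $b\in J$, and let $I$ be an ideal. We check that $bp_I$ is $z_0$-tame. Put $q=p_J-p_{J_\gamma}$, so that $bz_0=bq$ and $A^{**}q=(J/J_\gamma)^{**}$. Let $U$ be the open subset of the locally compact Hausdorff space $\Prim(J/J_\gamma)$ determined by $I$. By the Dauns-Hofmann theorem, each $f\in C_c(U)$ with $0\leq f\leq1$ is a central multiplier of $J/J_\gamma$, and these multipliers increase strongly to $p_Iq$. Each such $f$ is dominated by the spectral projection $\chi_{\{1\}}(f')$ of another, so the projections $\chi_{\{1\}}(f)$ also increase to $p_Iq$. Hence the central projections
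\[
z=z_0-p_Iq+\chi_{\{1\}}(f)
\]
converge strongly to $z_0$. If $a\in J$ lifts $f\cdot(b+J_\gamma)$, then $az=b\chi_{\{1\}}(f)=bp_Iz$, as required.

Now let $w\in\A[G]$, and let $c$ be a contraction in the algebraic span of the ideals in $\mathcal F_\gamma$. The coefficients of $cw$ are $z_0$-tame, so Lemma \ref{lusin} gives $\|cwz_0\|\leq\|\rho(cw)\|\leq\|\rho(w)\|$. Letting $c$ tend strongly to $p_{J_{\gamma+1}}$ completes the proof.
\end{proof}

\section{Main crossed product results}\label{main}

We treat the two halves of the problem in Propositions \ref{graded} and \ref{synthesis}, and combine them in Theorem \ref{maingalois}.

\begin{pro}\label{graded}
Let a discrete group $G$ act on a C$^*$-algebra $A$. Every intermediate C$^*$-algebra for $A\subseteq\rcp$ is graded if and only if the action is free, or $|G|=2$, or the action is exceptional.
\end{pro}

\begin{proof}
Suppose that all intermediate algebras are graded, and let $P$ be any primitive ideal with $N_P\neq\{e\}$. By Lemma \ref{three}, $N_P$ has exponent two and so is abelian. Fix $r\in N_P\setminus\{e\}$. Cases (b) and (c) of Lemma \ref{two} show that $N_P=\{e,r\}$. If $\alpha_g(P)\neq P$, then case (a) applies to $g$ or to $g^{-1}$, so $G_P=G$. Since $N_P$ is normal in $G_P$, the element $r$ is central. The equation $\alpha_g(u)=\chi(g)u$ therefore defines a homomorphism $\chi:G\to\{\pm1\}$, and its kernel is $\{e,r\}$ by case (b). Thus $|G|$ is 2 or 4. In the second event, each $g\notin\{e,r\}$ has $\chi(g)=-1$, and $g^2\neq e$ by case (c). Then $G$ is cyclic and \eqref{sign} holds, so the action is exceptional.

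Conversely, let $D$ be an intermediate algebra. If the action is free, then $D$ is graded by Lemma \ref{extract}. If $|G|=2$, it is graded because $A\subseteq D$. Suppose that the action is exceptional, with $G=\langle g\rangle$. No $N_P$ contains $g$, for if $\alpha_g=\Ad v$ on $M$, then $u$ is a multiple of $v^2$ and is fixed by $\alpha_g$.

Let $x\in D$. Subtracting $x_e$, we may assume that $x_e=0$. Since no $N_P$ contains $g^{\pm1}$, Lemma \ref{extract} (ii) with $s=g^2$ shows that $x_{g^2}\lambda_{g^2}\in D$. We may therefore assume that $x=x_g\lambda_g+x_{g^3}\lambda_{g^3}$, and it remains to prove that $x_g\lambda_g\in D$. If not, take $P$ and $\delta$ from Lemma \ref{extract} with $s=g$. Then $N_P\neq\{e\}$ and $x_g\notin P$, so Lemma \ref{four} applies to the image of $D$ in $C\rtimes_\alpha G$. It provides an element $d=b\lambda_g+k\in D$ with $b\notin P$ and $k\in P\rtimes_\alpha G$. For an approximate unit $(e_\mu)$ of $P$ we have $(1-e_\mu)d\in D$, and so
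\[
0<\delta\|\bar b\|\leq\dist((1-e_\mu)b\lambda_g,D)\leq\|(1-e_\mu)k\|\to0,
\]
a contradiction.
\end{proof}

\begin{pro}\label{synthesis}
Let a discrete group $G$ act on a C$^*$-algebra $A$.
\begin{itemize}
\item[(i)] If \eqref{norms} holds, then $X_\I=Y_\I$ for every partial subaction $\I$, and the action is hereditarily exact.
\item[(ii)] If the Galois correspondence holds, then the action is hereditarily exact.
\end{itemize}
\end{pro}

\begin{proof}
(i) Write $p_g=p_{I_g}$, and define central projections $k(s,t)=\alpha_s^{-1}(p_{st^{-1}})$. By \eqref{partial.1},
\[
k(s,s)=1,\qquad k(s,t)=k(t,s),\qquad k(s,t)k(t,t')\leq k(s,t').
\]
Let $S$ denote entrywise multiplication by $k$ on $G\times G$ matrices over $A^{**}$. For a finite set $F\subseteq G$, cut down by an atom of the Boolean algebra generated by $\{k(s,t):s,t\in F\}$. There $k$ is the indicator function of an equivalence relation on $F$, so $S$ acts on $F\times F$ matrices as the compression to a block diagonal. It follows that $S$ is contractive.

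Let $x\in Y_\I$ and $\vp>0$. Choose $y\in A[G]$ with $\|x-y\|<\vp$, and put $y'=\sum_gp_gy_g\lambda_g\in\A[G]$. Then $S(\rho(x))=\rho(x)$ and $S(\rho(y))=\rho(y')$. By \eqref{norms},
\[
\|y-y'\|=\|\rho(y-y')\|\leq\|\rho(y-x)\|+\|S(\rho(x-y))\|<2\vp,
\]
so $\|x-y'\|<3\vp$. Now $y'$ lies in the $w^*$-closure of $X_\I$ in $B^{**}$. Hence $|\phi(x)|\leq3\vp\|\phi\|$ for every $\phi\in B^*$ that annihilates $X_\I$, and the Hahn-Banach theorem gives $x\in X_\I$.

For the second assertion, let $E(x^*x)\in I$. The element $x(1-p_I)$ is in the norm closure of $\A[G]$, and $\rho$ annihilates it by \eqref{null}. By \eqref{norms}, $x=xp_I$. Thus $xe_\mu\to x$ weakly in $B$ along an approximate unit of $I$, and so $x\in\ovl{BI}$.

\medskip

\noindent(ii) Let $I$ be an ideal and let $R$ be the left hand side of \eqref{hex}. This is a closed left ideal of $B$ with $RA\subseteq R$. Then $H=R\cap R^*$ is both a C$^*$-algebra and an $A$-bimodule, so $A+H$ is an intermediate C$^*$-algebra. By hypothesis, $A+H=X_\I$ for some $\I$. For $g\neq e$, each element of $I_g$ is the $g$-coefficient of an element of $H$, so \eqref{parseval} gives $\alpha_g^{-1}(I_g)\subseteq I$. Thus $I_g\lambda_g\subseteq\ovl{BI}$, and consequently $y-E(y)\in\ovl{BI}$ for every $y\in X_\I$.

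If $x\in R$, then $x^*x\in H$ and $E(x^*x)\in I$, so $x^*x\in\ovl{BI}$. Therefore
\[
\|x(1-e_\mu)\|^2\leq\|x^*x(1-e_\mu)\|\to0,
\]
and $x\in\ovl{BI}$.
\end{proof}

\begin{thm}\label{maingalois}
Let a discrete group $G$ act on a C$^*$-algebra $A$, and consider the following conditions:
\begin{itemize}
\item[(a)] the action is free, or $|G|=2$, or the action is exceptional;
\item[(b)] the action is hereditarily exact.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] Both (a) and (b) are necessary for the Galois correspondence.
\item[(ii)] If $G$ is exact, or if $\rcp$ is locally reflexive, then (b) is automatic, and the Galois correspondence holds if and only if (a) does.
\item[(iii)] If $A$ is almost Hausdorff, then the Galois correspondence holds if and only if (a) and (b) do.
\end{itemize}
\end{thm}

\begin{proof}
Each $X_\I$ is graded, so (i) follows from Propositions \ref{graded} and \ref{synthesis} (ii). In the situation of (ii), Lemma \ref{bidual} gives \eqref{norms}, and then Proposition \ref{synthesis} (i) gives (b). In the situation of (iii), condition (b) implies \eqref{norms} by Lemma \ref{hausdorff}. It remains to see that (a) and \eqref{norms} imply the correspondence. By Proposition \ref{graded}, each intermediate algebra $D$ satisfies \eqref{sandwich} for some $\I$, and Proposition \ref{synthesis} (i) then gives $D=X_\I$.
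\end{proof}

The first corollary identifies the groups for which the sufficiency theorem of Kennedy and Ursu is true. Nonexact groups do exist \cite{Os}.

\begin{cor}\label{exactgroups}
For a discrete group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is exact;
\item[(ii)] the Galois correspondence holds for every free action of $G$ on a C$^*$-algebra;
\item[(iii)] the Galois correspondence holds for the translation action on $\ell^\infty(G)$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{maingalois} shows that (i) implies (ii), and (ii) implies (iii) because $G$ acts freely on $\beta G$ \cite{El}. If $G$ is not exact, then it has a finitely generated nonexact subgroup $\Lambda$, and $\Lambda$ does not have property A \cite[Chapter 5]{BO}. By the theorem of Roe and Willett \cite{RW}, the algebra $\ell^\infty(\Lambda)\rtimes_r\Lambda\subseteq\mathcal B(\ell^2(\Lambda))$ contains a noncompact operator $x$ whose Fourier coefficients all lie in $c_0(\Lambda)$. Extending functions by 0, we regard $x$ as an element of $\ell^\infty(G)\rtimes_rG$ and $I=c_0(\Lambda)$ as an ideal of $\ell^\infty(G)$. Then $E(x^*x)\in I$ by \eqref{parseval}. However, $x$ is not the norm limit of the finite rank operators $x1_F$ over finite sets $F\subseteq\Lambda$. Thus \eqref{hex} fails, and so does (iii), by Theorem \ref{maingalois} (i).
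\end{proof}

For simple algebras we recover the theorem of Cameron and Smith, together with an exact converse.

\begin{cor}\label{simple}
Let an arbitrary discrete group $G$ act on a simple C$^*$-algebra $A$. The map $\Lambda\mapsto A\rtimes_{\alpha,r}\Lambda$ is a bijection from the subgroups of $G$ onto the intermediate C$^*$-algebras if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\alpha_g$ is outer for every $g\neq e$;
\item[(ii)] $|G|=2$;
\item[(iii)] $G=\langle g\rangle$ has order four, and $\alpha_{g^2}=\Ad u$ for a unitary multiplier $u$ of $A$ with $\alpha_g(u)=-u$.
\end{itemize}
\end{cor}

\begin{proof}
The algebra $A$ is almost Hausdorff, the action is hereditarily exact, and freeness is outerness. If $\alpha_{g^2}$ is inner on $M$ in the case $|G|=4$, then $L=A$ in Lemma \ref{ideal}, so the implementing unitary is a multiplier of $A$. Hence (iii) describes the exceptional actions that are not free, and Theorem \ref{maingalois} (iii) applies.
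\end{proof}

We end this section with some examples and with the case that remains open.

\begin{rem}\label{examples}
(i)\quad Case (iii) of Corollary \ref{simple} does occur. Let $\Gamma=(\mathbb Z/2\mathbb Z)*\mathbb F_2$ have generators $u,a,b$, with $u^2=e$. The algebra $C^*_r(\Gamma)$ is simple \cite{PS}. It has an automorphism given by $\theta(u)=-u$, $\theta(a)=b$ and $\theta(b)=uau$, and this satisfies $\theta^2=\Ad u$ and $\theta^4=\mathrm{id}$.

\medskip

\noindent(ii)\quad If $A=C_0(X)$, then $M=\mathbb C$ for every $P$, so \eqref{sign} cannot hold. Thus, for any discrete group with $|G|\geq3$, the Galois correspondence holds if and only if the action on $X$ is free and hereditarily exact. This removes the AP from \cite[Theorem C]{KU}.

\medskip

\noindent(iii)\quad Noninvariant ideals are essential in Definition \ref{defexact}: the correspondence can fail for a free action with no nontrivial invariant ideals. Let $\Lambda$ be a finitely generated nonexact group and let $T$ be the set of its subsets. Then $\beta\Lambda$ embeds equivariantly in $X=\{0,1\}^T$, on which $G=(\bigoplus_T\mathbb Z/2\mathbb Z)\rtimes\Lambda$ acts minimally. Let $G$ act on the simple algebra $A_0=\bigotimes_G\mathbb M_2$ by the shift, which is outer. The diagonal action on $C(X)\otimes A_0$ is free and has no nontrivial invariant ideals. Hereditary exactness passes to subgroups, and it passes to quotients by invariant ideals, as one sees by lifting $x$ in \eqref{hex}. It fails for the action of $\Lambda$ on $\ell^\infty(\Lambda)\otimes A_0$, by the operator used in Corollary \ref{exactgroups}. So it fails for $G$.
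\end{rem}

\begin{rem}\label{open}
We do not know whether (a) and (b) imply the Galois correspondence when $G$ is not exact, $\rcp$ is not locally reflexive, and $A$ is not almost Hausdorff. The proof of Theorem \ref{maingalois} shows that (a) and \eqref{norms} always suffice. What is missing is the implication from (b) to \eqref{norms}. Lemma \ref{lusin} requires the projections $p_I$ to be matched with elements of $A$ on large central summands, and this is not always possible.
\end{rem}

\section{Twisted crossed products}\label{tcp}

Since no unit was assumed above, the twisted case can be deduced by stabilization. Let $(A,G,\alpha,\sigma)$ be a twisted dynamical system, where the cocycle $\sigma$ takes values in the unitary multipliers of $A$. Let $B^\sigma=A\rtimes^\sigma_{\alpha,r}G$, with canonical unitaries $\lambda_\sigma(g)$ and conditional expectation $E$. Inner automorphisms fix all ideals, so Definitions \ref{defpartial} and \ref{defexact} make sense with $\lambda_\sigma(g)$ in place of $\lambda_g$. We call the system \emph{free} if, for $g\neq e$, the automorphism $\alpha_g$ is properly outer on $A/P$ whenever $P$ is primitive and $\alpha_g(P)=P$.

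Let $\K$ be the compact operators on $\ell^2(G)$. The construction of Packer and Raeburn \cite[Theorem 3.4]{PR} gives unitary multipliers $v_g$ of $A\otimes\K$ for which $\beta_g=\Ad v_g\circ(\alpha_g\otimes\mathrm{id})$ is an untwisted action. There is then an isomorphism
\begin{equation}\label{stable}
B^\sigma\otimes\K\cong(A\otimes\K)\rtimes_{\beta,r}G
\end{equation}
that is the identity on $A\otimes\K$ and sends $\lambda_\sigma(g)\otimes1$ to $v_g^*\lambda_g$. The explicit formulas for reduced crossed products in \cite[Lemmas 4.1 and 4.2]{CS} do not depend on separability or on a unit.

\begin{thm}\label{maintw}
Theorem \ref{maingalois} holds for the inclusion $A\subseteq A\rtimes^\sigma_{\alpha,r}G$, with condition (a) imposed on $\beta$. In particular, the Galois correspondence holds for every free twisted system in which $G$ is exact, or $A\rtimes^\sigma_{\alpha,r}G$ is locally reflexive, or $A$ is simple.
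\end{thm}

\begin{proof}
A closed $(A\otimes\K)$-bimodule in $B^\sigma\otimes\K$ is invariant under left and right multiplication by the matrix units of $\K$. It therefore has the form $V\otimes\K$ for a unique closed $A$-bimodule $V\subseteq B^\sigma$. Under \eqref{stable}, this bijection matches intermediate algebras with intermediate algebras, ideals $I$ of $A$ with the ideals $I\otimes\K$, and $X_\I$ with the algebra of the partial subaction $(I_g\otimes\K)_{g\in G}$. Since \eqref{stable} intertwines $E\otimes\mathrm{id}$ with the canonical expectation, it also matches each side of \eqref{hex} with its counterpart for $\beta$. Hence the Galois correspondence and hereditary exactness each hold for the twisted system precisely when they hold for $\beta$. Local reflexivity and the almost Hausdorff property are unaffected by tensoring with $\K$, so the first assertion follows from Theorem \ref{maingalois}.

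The primitive ideals of $A\otimes\K$ are the ideals $P\otimes\K$. Condition \eqref{po} is invariant under Morita equivalence \cite{KM1}, and so under stabilization and inner perturbation. Thus $\beta$ is free when the twisted system is, and this gives the second assertion.
\end{proof}

\end{document}
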